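\documentclass{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cnstr}{Construction}
\newtheorem{xmpl}{Example}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\title{\Large\bf Optimal locally recoverable codes beyond the minimum distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tamo and Barg constructed locally recoverable (LRC) codes that have the largest possible minimum distance over a field of size linear in the length $n$. We strengthen their theorem by showing that a field of linear size also suffices for nearly optimal behavior beyond the minimum distance. For every fixed locality $r\ge2$, every dimension, and every field of size at least a constant times $n$, we obtain distance-optimal LRC codes with three further properties. They correct every erasure pattern that a maximally recoverable code corrects with $\varepsilon n$ symbols to spare. They correct a $1-\varepsilon$ fraction of the correctable patterns even with nothing to spare. Finally, for a fixed list size, their list decoding radius is within $\varepsilon n$ of the best possible. The erasure properties depend on the function that defines the repair groups, and the first of them fails for every decomposable good polynomial.
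\end{abstract}

\section{Introduction}
An erasure code in a storage system has two tasks. It must repair a single lost symbol cheaply, and it must protect the data when many symbols are lost together. The first task leads to the notion of an $(n,k,r)$ LRC code. This is a code of length $n$ and cardinality $q^k$ in which each symbol is determined by at most $r$ others. The second task is usually measured by the minimum distance, which for such a code is at most
\begin{equation}\label{eq:d}
d:=n-k-\Big\lceil\frac kr\Big\rceil+2,
\end{equation}
see \cite{GHSY}. Codes that attain this value are called \emph{optimal}.

The main theorem of Tamo and Barg \cite[Thm.~3.1]{TB} produces an optimal code from any \emph{good polynomial}, meaning a polynomial of degree $r+1$ that is constant on $n/(r+1)$ disjoint sets of size $r+1$. Later work has widened the range of parameters. More localities become available through Galois theory \cite{Mic} and through rational functions \cite{JMX,MT,LMTZ,JV}. Lengths not divisible by $r+1$ are treated in \cite{KBTY}, and for small distance the length can be superlinear in $q$ \cite{GXY,XY}. In all these results the guarantee concerns the minimum distance.

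This guarantee leaves a gap of linear size. The distance \eqref{eq:d} says that any $k+\lceil k/r\rceil-1$ symbols determine the data. The extra $k/r$ symbols, however, are only unavoidable when the survivors fill whole repair groups. A \emph{maximally recoverable} (MR) code \cite{BHH,GHJY} recovers the data from any $k$ symbols that contain no whole group. MR codes over fields of linear size are known when there are at most two global parities, see \cite{GGY}. For fixed $r$ and many global parities, the best constructions known to us need a field of size of order $n^r$ \cite{MK,GG,CMST}. Optimal codes over small fields that correct certain structured patterns beyond the distance appear in \cite{CS}.

A similar question arises for errors. The codes of \cite{TB} can be list decoded somewhat beyond the Johnson radius \cite{HPW}. Reed--Solomon codes with random locations do much better: they approach the Singleton bound for list decoding \cite{ST,BGM,GZ}, even over fields of linear size \cite{AGL}. Those theorems do not cover the codes of \cite{TB}, in which one location determines all the other locations of its group.

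In this paper we close both gaps up to $\varepsilon n$, while keeping the distance exactly optimal and the field size linear (Theorem \ref{thm:main}). To our knowledge, no optimal codes over fields of linear size were known to have either property at general rates. The central estimate is Theorem \ref{thm:erasure}. It shows that a correctable erasure pattern is missed with probability $O_r(n/q)$, and that this probability decays exponentially in the number of spare symbols. For prime $r+1$ it also gives new information about the explicit codes of \cite{TB}, with no increase of the field size (Corollary \ref{cor:fixed}).

The codes in Theorem \ref{thm:main} are chosen at random, and the constant in the field size is large. We do not obtain exact maximal recoverability over a field of linear size. In fact we show that this family of codes cannot have it for all dimensions (Proposition \ref{prop:noMR}).

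Several ingredients of the proofs are borrowed. We count repair groups as in \cite{Mic}, and our use of the symmetric group is the uniform position principle from the theory of curves \cite[Ch.~III]{ACGH}. We update bases of polynomial modules as in interpolation algorithms \cite{BL}. The reduction of list decoding to connected hypergraphs follows \cite{AGL}, and the partition used in Lemma \ref{lem:subspace} is from \cite{CZ}. The idea of revealing the locations one at a time while following a span over a rational function field is from \cite{LMS}.

\vspace*{.05in}
{\em Overview of the paper:}
Section \ref{sec:prelim} records the limits against which the codes are measured. Section \ref{sec:constr} contains the construction, the main theorem, and the tools common to both proofs. Erasures are treated in Section \ref{sec:erasure} and list decoding in Section \ref{sec:list}.

\vspace*{.05in}
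Throughout, $r\ge2$, $n=m(r+1)$, $1\le k\le mr$, and $\kappa=\lceil k/r\rceil$. The letter $d$ always denotes the number \eqref{eq:d}, so that $n-d=k+\kappa-2$. We write $[m]=\{1,\dots,m\}$.

\section{Preliminaries on LRC codes}\label{sec:prelim}
The coordinates are the pairs $(j,l)\in[m]\times[r+1]$, and the \emph{repair groups} are the sets $R_j=\{j\}\times[r+1]$. We describe an erasure pattern by its set $S$ of surviving coordinates. A code \emph{recovers from} $S$ if distinct codewords have distinct restrictions to $S$. Put
$$
\rk(S)=\sum_{j=1}^m\min\{|S\cap R_j|,\,r\},
$$
and call $\rk(S)-k$ the \emph{surplus} of $S$. A group $R_j$ is \emph{partial} for $S$ if $1\le|S\cap R_j|\le r-1$.

The following bounds are standard.

\begin{proposition}\label{prop:limits}
Let $\cC$ be a $q$-ary code of cardinality $q^k$ in which each symbol is a function of the other symbols of its group.
\begin{enumerate}
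\item If $\cC$ recovers from $S$, then $\rk(S)\ge k$.
\item The distance of $\cC$ is at most $d$.
\item If $q>L$, then some Hamming ball of radius $\lceil Ld/(L+1)\rceil$ contains $L+1$ codewords.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
The codewords have at most $q^{\rk(S)}$ restrictions to $S$, which gives (1). Now let $S$ consist of $\kappa-1$ groups and $(k-1)\bmod r$ further coordinates. Then $\rk(S)=k-1$ and $|S|=n-d$. Hence at least $q$ codewords coincide on $S$, which gives (2). For (3), take $L+1$ of these codewords. There is a word that agrees with all of them on $S$ and with each of them on $\lfloor d/(L+1)\rfloor$ other coordinates.
\end{IEEEproof}

In this language, a code is MR if it recovers from every set of nonnegative surplus.

\section{Code Construction}\label{sec:constr}

\subsection{General construction}
We consider functions $g=u/v$, where $u,v\in\ff_q[x]$ are monic and coprime, and
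\begin{equation}\label{eq:g}
\deg u=r+1,\qquad \deg v\le1,\qquad u'v-uv'\ne0 .
\end{equation}
An element $z_0\in\ff_q$ is a \emph{split value} of $g$ if $u-z_0v$ has $r+1$ distinct roots in $\ff_q$. These roots form a \emph{block}. On this block $v$ does not vanish and $g$ equals $z_0$.

\begin{cnstr}\label{cn}{\rm
Take distinct split values $z_1,\dots,z_m$, and list the block of $z_j$ as $\alpha_{j,1},\dots,\alpha_{j,r+1}$. To a message $a\in\ff_q^k$ assign the function
\begin{equation}\label{eq:enc}
f_a(x)=\sum_{i=0}^{k-1}a_i\,g(x)^{\lfloor i/r\rfloor}\,x^{i\bmod r}
\end{equation}
and the codeword $(f_a(\alpha_{j,l}))_{j,l}$.}
\end{cnstr}

For $v=1$ this is the construction of \cite{TB}, and its extension to rational functions is known \cite{JMX,MT,LMTZ}. We include the short proof of optimality.

\begin{proposition}\label{prop:opt}
Construction \ref{cn} gives an optimal $(n,k,r)$ LRC code.
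\end{proposition}
\begin{IEEEproof}
On each block, $f_a$ agrees with a polynomial of degree less than $r$. Hence any $r$ of its values there determine the remaining one. After multiplication by $v^{\kappa-1}$, the $i$th function in \eqref{eq:enc} becomes a polynomial. Its degree is $i+\lfloor i/r\rfloor$ if $v=1$, and $i+\kappa-1$ otherwise. These degrees are distinct and at most $n-d<n$. So for $a\ne0$ the codeword has at most $n-d$ zeros.
\end{IEEEproof}

Our main result is that a suitable choice of $g$ and of the blocks brings the code close to all three limits of Proposition \ref{prop:limits} at once.

\begin{theorem}\label{thm:main}
For all $r\ge2$, $L\ge1$ and $0<\varepsilon<1$ there is a constant $C$ with the following property. Let $n=m(r+1)\ge C$, let $1\le k\le mr$, and let $q\ge Cn$ be any prime power. Let $\mu$ be any probability distribution on the sets of nonnegative surplus. Then some linear $(n,k,r)$ LRC code over $\ff_q$ satisfies all of the following.
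\begin{enumerate}
\item Its distance is $d=n-k-\lceil k/r\rceil+2$.
\item It recovers from every set of surplus at least $\varepsilon n$.
\item It recovers from a set drawn from $\mu$ with probability at least $1-\varepsilon$.
\item Every Hamming ball of radius $\frac{L}{L+1}(d-\varepsilon n)$ contains at most $L$ codewords.
\end{enumerate}
\end{theorem}

The proof is completed at the end of Section \ref{sec:list}.

\subsection{Uniform functions}
Let $K=\ff_q(z)$. By \eqref{eq:g} and the coprimality of $u$ and $v$, the monic polynomial $u(x)-zv(x)$ is separable and irreducible over $K$. Let $\xi_1,\dots,\xi_{r+1}$ be its roots, let $\Omega$ be its splitting field, and let $G=\mathrm{Gal}(\Omega/K)$. The group $G$ is transitive on the roots. For $h=(h_0,\dots,h_{r-1})$ write
$$
h\ev{\xi}=\sum_{i=0}^{r-1}h_i\xi^i .
$$

Call $g$ \emph{uniform} if the following holds for every $b\le r$. For any linearly independent $p_1,\dots,p_b\in K^r$, all $b\times b$ minors of the $b\times(r+1)$ matrix $(p_i\ev{\xi_l})$ are nonzero.

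\begin{lemma}\label{lem:sym}
If $G$ is the full symmetric group, then $g$ is uniform.
\end{lemma}
\begin{IEEEproof}
The matrix $(\xi_l^i)_{0\le i<r,\,l\in[r+1]}$ has rank $r$, so $(p_i\ev{\xi_l})$ has rank $b$. Thus one of its maximal minors is nonzero. The group $G$ permutes these minors transitively, up to sign.
\end{IEEEproof}

The next proposition supplies a uniform function for every locality and every characteristic. It is proved in the appendix.

\begin{proposition}\label{prop:exist}
Let $q\ge64((r+1)!)^4$. Let $w\in\ff_q[x]$ be monic and squarefree of degree $r-1$, with $w(0)w(1)\neq0$. Then
$$
g(x)=\frac{x^2w(x)}{x-1}
$$
is uniform and has at least $q/(2(r+1)!)$ split values.
\end{proposition}

When $r+1$ is prime, the subgroup polynomials of \cite{T​B} can be used instead. They have $\lfloor q/(r+1)\rfloor$ split values.

\begin{proposition}\label{prop:prime}
Let $r+1$ be prime. The following polynomials are uniform:
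\begin{enumerate}
\item $x^{r+1}-x$, if $\ff_q$ has characteristic $r+1$;
\item $x^{r+1}$, if $\ff_q$ contains an element $\zeta$ of order $r+1$ such that all minors of $(\zeta^{il})_{0\le i,l\le r}$ are nonzero.
\end{enumerate}
\end{proposition}

Chebotar\"ev's theorem says that the minors in (2) are nonzero over $\mathbb C$, see \cite{SL}. For given $r$, the condition on minors therefore excludes only finitely many characteristics.

\begin{IEEEproof}
Here $\Omega=\ff_q(\xi)$ with $z=g(\xi)$. The roots are $\xi+l$ in case (1) and $\zeta^l\xi$ in case (2).

For a nonzero $h\in\ff_q[z]^r$, the nonzero terms $h_i(z)\xi^i$ have degrees in $\xi$ that are distinct modulo $r+1$. Call the index $i$ of the highest term the leading index of $h$. We may assume that $p_1,\dots,p_b$ are polynomial vectors with distinct leading indices. Indeed, if two share a leading index, subtracting a multiple of one from the other lowers a degree, and this process terminates.

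Expand a minor of $(p_i\ev{\xi_l})$ multilinearly in its rows. We get a combination of determinants $\det(\xi_l^{i_\nu})$, where $l$ runs over the chosen columns and $i_1,\dots,i_b$ are distinct exponents less than $r$.

In case (2), such a determinant is a nonzero constant times $\xi^{\sum i_\nu}$. In case (1), it is a nonzero constant times a Schur polynomial in the $\xi+l$. The coefficient of $\xi^{\sum i_\nu-\binom b2}$ in the latter is the leading one and equals
$$
\pm\prod_{\nu<\nu'}\frac{i_{\nu'}-i_\nu}{\nu'-\nu},
$$
which is nonzero modulo $r+1$. In both cases the degree of the determinant differs from $\sum i_\nu$ by a number depending only on $b$. So the term formed from the leading indices has strictly larger degree than all others, and the minor is nonzero.
\end{IEEEproof}

\subsection{Choosing the locations}
Let $Z$ be a set of $M\ge m$ split values of $g$. By Hensel's lemma, each of them splits completely in $\Omega$, so there are exactly $|G|$ rational places above it.

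The \emph{random code on $Z$} is defined as follows. Draw $z_1,\dots,z_m$ from $Z$ uniformly without replacement. For each $j$, choose a place $P_j$ of $\Omega$ above $z_j$ uniformly and independently. Then apply Construction \ref{cn} with $\alpha_{j,l}=\xi_l(P_j)$. We may reveal the places one at a time in any fixed order.

\begin{lemma}\label{lem:spec}
Suppose that at most $M/2$ places have been revealed. Let $A$ be a matrix of rank $\rho$ over $\Omega$ that is determined by them. Assume that each column of $A$ has entries of the form $h\ev{\xi_l}$ for a single $l$, where the vectors $h\in\ff_q[z]^r$ have degree less than $T$. Then the rank of $A$ drops at the next place with conditional probability at most $2\rho T/M$.
\end{lemma}
\begin{IEEEproof}
As functions in $\Omega$, the elements $z$ and $\xi_l$ have degrees $|G|$ and $|G|/(r+1)$. All their poles lie above $z=\infty$. The number of zeros of a nonzero $\rho\times\rho$ minor is therefore at most
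$$
\rho(T-1)|G|+\rho(r-1)\frac{|G|}{r+1}\le\rho T|G| .
$$
The next place is uniform among at least $M|G|/2$ places.
\end{IEEEproof}

\subsection{Erasures as conditions on a module}
Let $e_0,\dots,e_{D-1}$ be the standard basis of $\ff_q[z]^D$. Give the monomial $z^je_i$ the order $Dj+i$, and let $\ord h$ be the largest order of a monomial of $h\neq0$.

For $D=r$, formula \eqref{eq:enc} identifies the nonzero messages with the vectors $h$ of order less than $k$. The symbol in position $(j,l)$ is the value of $h\ev{\xi_l}$ at $P_j$.

A basis $p_1,\dots,p_D$ of a submodule of $\ff_q[z]^D$ is \emph{reduced} if its orders $\delta_1<\dots<\delta_D$ are distinct modulo $D$. In that case leading monomials cannot cancel, so
\begin{equation}\label{eq:ord}
\ord\sum_i a_ip_i=\max_{i:\,a_i\ne0}\,(D\deg a_i+\delta_i)
\end{equation}
for $a_i\in\ff_q[z]$ not all zero. In particular, $\delta_1$ is the least order in the submodule.

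\begin{lemma}\label{lem:update}
Let $\mathcal M$ have a reduced basis as above. Let $\lambda:\mathcal M\to\ff_q^b$ be $\ff_q$-linear, with $\lambda(zh)=z_0\lambda(h)$ for all $h$. Let $I$ be the set of those $i$ for which $\lambda(p_i)$ is not in the span of $\lambda(p_1),\dots,\lambda(p_{i-1})$. Then $\ker\lambda$ has a reduced basis whose orders are $\delta_i+D$ for $i\in I$ and $\delta_i$ for $i\notin I$.
\end{lemma}
\begin{IEEEproof}
For $i\in I$, replace $p_i$ by $(z-z_0)p_i$. For $i\notin I$, subtract from $p_i$ an $\ff_q$-combination of $p_1,\dots,p_{i-1}$ with the same image. The new vectors lie in $\ker\lambda$ and have the stated orders. The transition matrix is triangular with determinant $(z-z_0)^{|I|}$. So they generate a submodule of codimension $|I|$, which is also the codimension of $\ker\lambda$.
\end{IEEEproof}

Starting from the standard basis, $j$ applications of the lemma produce basis vectors of degree at most $j$ in $z$.

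\section{Recovery from erasures beyond the distance}\label{sec:erasure}

\subsection{The probability of missing a pattern}

\begin{theorem}\label{thm:erasure}
Let $g$ be uniform, and let $Z$ be a set of $M\ge m$ split values. Let $S$ have surplus $s\ge0$ and $t$ partial groups. Then the random code on $Z$ fails to recover from $S$ with probability at most
\begin{equation}\label{eq:fail}
\Big(\frac{6r^3t}{M}\Big)^{\lceil (s+1)/(r-1)\rceil}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
We may assume that $6r^3t<M$. Renumber the groups so that the partial ones are $R_1,\dots,R_t$. Put $b_j=|S\cap R_j|$ and $c_j=b_1+\dots+b_j$ for $j\le t$. Let $\mathcal M_j\subseteq\ff_q[z]^r$ be the module of all $h$ whose symbols vanish on $S\cap(R_1\cup\dots\cup R_j)$.

Suppose that a nonzero message $h$ vanishes on $S$. If $R_j$ has at least $r$ survivors, then $h(z_j)=0$, so $z-z_j$ divides $h$. Each such division lowers the order by $r$. It also keeps the vector in $\mathcal M_t$, because the $z_j$ are distinct. Thus failure implies that
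\begin{equation}\label{eq:small}
\mathcal M_t\text{ contains a vector of order at most }c_t-s-1 .
\end{equation}

{\em Good and bad steps.}
The module $\mathcal M_0$ has orders $0,\dots,r-1$. We pass from $\mathcal M_{j-1}$ to $\mathcal M_j$ by Lemma \ref{lem:update}, where $\lambda$ is evaluation at the $b=b_j$ survivors of $R_j$. This map is onto, since $\mathcal M_{j-1}$ contains $\prod_{i<j}(z-z_i)\,\ff_q[z]^r$ and $b<r$. So exactly $b$ orders are raised by $r$.

Call the step \emph{good} if these are the $b$ smallest orders, and \emph{bad} otherwise. The step is good exactly when $\lambda(p_1),\dots,\lambda(p_b)$ are independent. By uniformity, the corresponding matrix over $\Omega$ is nonsingular. Lemma \ref{lem:spec} shows that, whatever the past, the step is bad with probability at most
$$
\eta=2rt/M .
$$

{\em Two measures of imbalance.}
In terms of the orders $\delta_1<\dots<\delta_r$ of $\mathcal M_j$, define
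$$
\Delta_j=c_j-\delta_1,\qquad
\Phi_j=\sum_{i<i'}\Big\lfloor\frac{\delta_{i'}-\delta_i}{r}\Big\rfloor .
$$
We have $\sum_i\delta_i=rc_j+\binom r2$, and the numbers $\delta_i-\delta_1$ run through all residues modulo $r$. Hence
\begin{equation}\label{eq:DP}
0\le\Delta_j=\sum_i\Big\lfloor\frac{\delta_i-\delta_1}{r}\Big\rfloor\le\Phi_j .
\end{equation}

In any step, $\Delta$ grows by at most $b\le r-1$. A term of $\Phi$ changes only if exactly one of its two orders is raised, and then by at most one. So $\Phi$ grows by at most $B=\lfloor r^2/4\rfloor$.

Now consider a good step, and let $\delta_1<\dots<\delta_r$ be the orders before it. The new least order is $\min\{\delta_1+r,\delta_{b+1}\}\ge\delta_1+b$, so $\Delta$ does not grow. For $i\le b<i'$, the difference $\delta_{i'}-\delta_i$ is replaced by $|\delta_{i'}-\delta_i-r|$. Its term in $\Phi$ drops by one if it was positive, and stays zero otherwise. If $\Phi>0$, then the term of the pair $(1,r)$ is positive. This term is among those that drop, because $1\le b<r$. Thus a good step lowers a positive $\Phi$ by at least one, and preserves $\Phi=0$.

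{\em The last excursion.}
Assume \eqref{eq:small}. Then $\Delta_t\ge s+1$, and so $\Phi_t>0$. Let $j_0$ be the last index with $\Phi_{j_0}=0$, and let $y$ be the number of bad steps after it. By \eqref{eq:DP} we have $\Delta_{j_0}=0$, and therefore
$$
y\ge y_0:=\lceil(s+1)/(r-1)\rceil .
$$
Every good step after $j_0$ lowers $\Phi$, so there are at most $By$ of them. Consequently, for some $y\ge y_0$, at least $y$ of the last $\min\{t,(B+1)y\}$ steps are bad. The probability of this event is at most
$$
\sum_{y\ge y_0}\binom{(B+1)y}{y}\eta^y\le\sum_{y\ge y_0}\big(3(B+1)\eta\big)^y .
$$
Since $B+1\le r^2/2$, we have $3(B+1)\eta\le3r^3t/M<1/2$. So the sum is at most $2(3r^3t/M)^{y_0}$, which gives \eqref{eq:fail}.
\end{IEEEproof}

\begin{corollary}\label{cor:all}
Let $g$ be uniform.
\begin{enumerate}
\item If $M\ge6r^34^{r/\varepsilon}m$, then with probability at least $1-2^{-n}$ the random code recovers from every set of surplus at least $\varepsilon n$.
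\item If $M>6r^3m2^n$, then some choice of blocks gives an MR code.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
There are $2^n$ sets $S$, and $t\le m$. For the sets in question, \eqref{eq:fail} is at most $4^{-n}$ in case (1) and less than $2^{-n}$ in case (2).
\end{IEEEproof}

The theorem also applies to a fixed code, with no assumption on the field size.

\begin{corollary}\label{cor:fixed}
Let $\cC$ be any code obtained from Construction \ref{cn} with a uniform $g$. Prescribe the number of groups with $b$ survivors for each $b=0,\dots,r+1$, so that the surplus is $s\ge0$. The fraction of such sets from which $\cC$ does not recover is at most
$$
(6r^3d/m)^{\lceil(s+1)/(r-1)\rceil}.
$$
\end{corollary}
\begin{IEEEproof}
Let $Z$ consist of the $m$ split values used by $\cC$. The random code on $Z$ is then $\cC$ with the groups, and the coordinates within them, permuted. The fraction in question is the same for every outcome, so it is bounded by \eqref{eq:fail} with $M=m$. Finally, $t\le mr-\rk(S)\le mr-k\le d-2$.
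\end{IEEEproof}

In particular, let $r$ be fixed and $d=o(n)$. Then the full-length codes given by Proposition \ref{prop:prime} correct almost all patterns of every correctable shape.

\subsection{What cannot be improved}
First, some hypothesis on $g$ is necessary. The next proposition covers $x^{r+1}$ and the annihilators of additive subgroups whenever $r+1$ is composite.

\begin{proposition}\label{prop:dec}
Let $g=\varphi\circ\psi$, where $\varphi,\psi\in\ff_q[x]$ have degree at least two, and let $d\ge n/2$. For every choice of blocks, the code fails to recover from some set of surplus at least $k/r-r$.
\end{proposition}
\begin{IEEEproof}
Put $b=\deg\psi$, so that $b\le(r+1)/2$ and $r\ge3$. Each block is a disjoint union of fibers of $\psi$ of size $b$. Choose $\lfloor(n-d)/b\rfloor$ of these fibers without using up any block. This is possible because $n-d\le n/2$. Let $S$ be their union. Then $\rk(S)=|S|\ge k+\kappa-1-b$, so the surplus is at least $\kappa-r$.

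Let $f=\prod(\psi-c)$, where $c$ runs over the values of $\psi$ on $S$. This polynomial vanishes on $S$ and has degree at most $n-d$. It is a combination of the products $g^j\psi^i$ with $i<\deg\varphi$. Since $\deg\psi^i\le r-1$, it is also a combination of the products $g^jx^i$ with $i<r$. By the degree count in the proof of Proposition \ref{prop:opt}, it equals $f_a$ for a nonzero message $a$.
\end{IEEEproof}

Second, the exceptional patterns in Theorem \ref{thm:main}(3) cannot be removed within this family.

\begin{xmpl}{\rm
Take $g=x^3$ on $\ff_{13}^*$ and $k=3$. The encoding polynomials are $a_0+a_1x+a_2x^3$, and the distance guarantees recovery from any four symbols. Three symbols suffice unless their locations sum to zero. There are $16$ zero-sum triples, of which $4$ are blocks. So the code recovers from $204$ of the $216$ triples that are not blocks.}
\end{xmpl}

\begin{proposition}\label{prop:noMR}
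Fix $r\ge2$, $C$ and $\eta>0$, and let $n$ be sufficiently large. Suppose that $q\le Cn$, that $r<k\le(1-\eta)mr$, and that $k\equiv1\pmod r$. Then no code of Construction \ref{cn} is MR.
\end{proposition}
\begin{IEEEproof}
We use Green's removal lemma \cite[Thm.~1.5]{Green}. For every $\eta_1>0$ there is an $\eta_2>0$, depending also on $r$, with the following property. Suppose that $A_1,\dots,A_{r+1}$ are subsets of a finite abelian group $H$ that give at most $\eta_2|H|^r$ solutions of $\sum a_l=c$ with $a_l\in A_l$. Then all solutions can be destroyed by deleting at most $\eta_1|H|$ elements from each set.

If $v=1$, all blocks have the same sum $\sum\alpha$. If $\deg v=1$, all blocks have the same product $\prod v(\alpha)$. Accordingly, let $H$ be the additive or the multiplicative group of $\ff_q$.

Put $A_l=\{\alpha_{j,l}:\kappa\le j\le m\}$. The blocks give at least $\eta m$ disjoint solutions of the relevant equation. By the removal lemma, there are at least $\eta_2|H|^r>m$ solutions, with $\eta_2$ depending only on $r,C,\eta$. So some solution $(a_1,\dots,a_{r+1})$ is not a block.

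The equation says that $\prod_l(x-a_l)/v$ equals $g$ plus a polynomial of degree less than $r$. Since $k-1=(\kappa-1)r$, the function
$$
\frac{\prod_l(x-a_l)}{v(x)}\prod_{j=1}^{\kappa-2}(g(x)-z_j)
$$
has the form \eqref{eq:enc}. It vanishes on a set of rank $(\kappa-2)r+r+1=k$.
\end{IEEEproof}

\section{List decoding}\label{sec:list}
The result of this section does not require uniformity. In particular, it applies to the subgroup polynomials of \cite{TB} for all $r$.

\begin{theorem}\label{thm:list}
For all $r\ge2$, $L\ge1$ and $0<\varepsilon<1$ there is a constant $C'$ with the following property. Let $g$ satisfy \eqref{eq:g}, let $m\ge C'$, and let $Z$ be a set of $M\ge C'm$ split values. Then, with probability at least $1-2^{-n}$, the random code on $Z$ has at most $L$ codewords in each ball of radius $\frac L{L+1}(d-\varepsilon n)$.
\end{theorem}

\subsection{Agreement patterns}
Put $\theta=(n-d)/n+\varepsilon$. Since $n-d\ge(\kappa-1)(r+1)$, we have
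\begin{equation}\label{eq:theta}
\theta m\ge\kappa-1+\varepsilon m .
\end{equation}
An \emph{agreement pattern} assigns a set $E_i\subseteq\{0,\dots,\ell\}$ to each coordinate $i$, where $1\le\ell\le L$. It is \emph{realized} if there are distinct codewords $c_0,\dots,c_\ell$ such that, for each $i$, those indexed by $E_i$ agree in coordinate $i$.

The pattern is \emph{connected} if every partition of $\{0,\dots,\ell\}$ into $w+1$ nonempty parts satisfies
\begin{equation}\label{eq:conn}
\sum_i(\pi_i-1)_+\ge\theta nw .
\end{equation}
Here $\pi_i$ is the number of parts that meet $E_i$, and $x_+=\max\{x,0\}$.

\begin{lemma}\label{lem:conn}
If a ball of radius $\frac L{L+1}(d-\varepsilon n)$ contains $L+1$ codewords, then some connected pattern is realized.
\end{lemma}
\begin{IEEEproof}
Let $E_i$ index those of the codewords that agree with the center in coordinate $i$. For a sublist $J$, put $\wt(J)=\sum_i(|E_i\cap J|-1)_+$. The whole list has weight at least $Ln-L(d-\varepsilon n)=\theta nL$.

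Choose a minimal $J$ with $|J|\ge2$ and $\wt(J)\ge\theta n(|J|-1)$, and restrict the sets $E_i$ to it. Consider a partition of $J$ into proper parts $J_0,\dots,J_w$. The left side of \eqref{eq:conn} equals $\wt(J)-\sum_\nu\wt(J_\nu)$. By minimality, $\wt(J_\nu)\le\theta n(|J_\nu|-1)$, and \eqref{eq:conn} follows.
\end{IEEEproof}

Fix a connected pattern. Let $V_i\subseteq\Omega^\ell$ consist of the vectors $(y_1,\dots,y_\ell)$ for which the entries $y_e$, $e\in E_i$, are all equal, where $y_0=0$. For a subspace $W\subseteq\Omega^\ell$, put $\beta_i(W)=\dim W-\dim(W\cap V_i)$.

\begin{lemma}\label{lem:subspace}
We have $\sum_i\beta_i(W)\ge\theta n\dim W$.
\end{lemma}
\begin{IEEEproof}
Regard $y_0,\dots,y_\ell$ as linear forms on $W$, and choose among them a basis of the dual space. Let $Y_\nu$ be the span of the first $\nu$ basis elements, for $0\le\nu\le\dim W$. Assign each index $e$ to the least $\nu$ with $y_e\in Y_\nu$. This is a partition into $\dim W+1$ nonempty parts.

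If $E_i$ is nonempty, pick an element of $E_i$ in each of the $\pi_i$ parts that it meets. Subtract the form in the lowest of these parts from the others. We get $\pi_i-1$ independent forms that vanish on $W\cap V_i$. So $\beta_i(W)\ge(\pi_i-1)_+$, and \eqref{eq:conn} finishes the proof.
\end{IEEEproof}

Put $D=r\ell$. Write $h\in K^D$ as an $\ell$-tuple of vectors in $K^r$, and define $h\ev{\xi}\in\Omega^\ell$ componentwise. For a $K$-subspace $U\subseteq K^D$, let $\rho_j(U)$ be the rank on $U\otimes_K\Omega$ of the map
$$
h\mapsto\big(h\ev{\xi_l}\bmod V_{(j,l)}\big)_{l\in[r+1]} .
$$
The next lemma deals with the dependence among the locations of a block.

\begin{lemma}\label{lem:avg}
We have $\sum_{j=1}^m\rho_j(U)\ge\theta m\dim U$.
\end{lemma}
\begin{IEEEproof}
The map $h\mapsto(h\ev{\xi_l})_l$ embeds $U\otimes\Omega$ in $(\Omega^\ell)^{r+1}$. Let $W_l$ be the space of $l$th components of those vectors in the image whose first $l-1$ components vanish. Then $\sum_l\dim W_l=\dim U$.

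Let $\tau\in G$. The space $U$ has a basis over $K$, and the spaces $V_i$ are defined over $\ff_q$. So replacing each $\xi_l$ by $\xi_{\tau(l)}$ in the definition of $\rho_j(U)$ does not change the rank. Filter the kernel of the new map in the same way as above. Its piece with index $\tau(l)$ lies in $W_{\tau(l)}\cap V_{(j,l)}$. Hence
$$
\rho_j(U)\ge\sum_l\beta_{(j,l)}(W_{\tau(l)}).
$$
Average over the transitive group $G$, sum over $j$, and apply Lemma \ref{lem:subspace}. This gives
$$
\sum_j\rho_j(U)\ge\frac1{r+1}\sum_{l}\sum_i\beta_i(W_{l})\ge\theta m\dim U .
$$
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:list}}
Put $T=2^{(L+1)(r+1)}$ and $N=\lceil4rL/\varepsilon\rceil$. Choose $C'$ so large that $M\ge2m$ and
\begin{gather}
NT+1\le\varepsilon m/4,\label{eq:c1}\\
\eta:=2r^2L^2m/M\le2^{-2(r+1)(2L+3)/\varepsilon}.\label{eq:c2}
\end{gather}

Fix a connected pattern. Each group $R_j$ imposes linear conditions on $h\in\ff_q[z]^D$: for every $l$, the value of $h\ev{\xi_l}$ at $P_j$ must satisfy the equations of $V_{(j,l)}$. If the pattern is realized, then the messages of $c_1-c_0,\dots,c_\ell-c_0$ form a nonzero solution of order less than $D\kappa$.

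{\em Rounds.}
The \emph{type} of $R_j$ is the tuple $(E_{(j,l)})_l$. There are at most $T$ types, and $\rho_j(U)$ depends on $j$ only through its type. Form $N$ disjoint sets of groups, called rounds, as follows. If a type occurs $m'$ times, each round receives $\lfloor m'/N\rfloor$ groups of that type. Ignore the remaining groups.

A round has at most $\omega=m/N$ groups. By Lemma \ref{lem:avg} and the bound $\rho_j(U)\le\dim U$, every round satisfies
\begin{equation}\label{eq:round}
\sum_{j\text{ in the round}}\rho_j(U)\ge(\theta\omega-T)\dim U
\end{equation}
for all $U$.

Impose the conditions one group at a time, round after round, and keep a reduced basis $p_1,\dots,p_D$ by Lemma \ref{lem:update}. Call the step at $R_j$ \emph{bad} if, for some $\nu$, the conditions have rank less than $\rho_j(Kp_1+\dots+Kp_\nu)$ on $p_1,\dots,p_\nu$. By Lemma \ref{lem:spec}, a step is bad with conditional probability at most $2D^2m/M\le\eta$.

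{\em A potential.}
Put $\gamma_i=\delta_i/D$ and $A_\nu=(\gamma_1+\dots+\gamma_\nu)/\nu$, and let
$$
F=\min_{1\le\nu\le D}(A_\nu-\omega\nu).
$$
Initially $F\ge-\omega D$. We claim that a round with $y$ bad steps increases $F$ by at least $\theta\omega-T-y$.

Let $\nu$ attain the minimum at the end of the round, and suppose first that $\nu<D$. Comparing with $\nu+1$ and, if $\nu>1$, with $\nu-1$, we find that at this time
$$
\gamma_{\nu+1}-A_\nu\ge(\nu+1)\omega,\qquad\gamma_\nu-A_\nu\le(\nu-1)\omega .
$$
So $\gamma_{\nu+1}-\gamma_\nu\ge2\omega$ at the end of the round. Let $\gamma$ be the final value of $\gamma_\nu$. During the round each $\gamma_i$ is nondecreasing and grows by at most $\omega$. Hence
\begin{equation}\label{eq:gap}
\gamma_\nu\le\gamma<\gamma_{\nu+1}
\end{equation}
throughout the round.

By \eqref{eq:ord} and \eqref{eq:gap}, the space $U=Kp_1+\dots+Kp_\nu$ is always the span of the module elements of order at most $D\gamma$. As the module shrinks, these spans are nested, and they all have dimension $\nu$. So $U$ does not change during the round. By \eqref{eq:gap}, the $\nu$ smallest orders also remain the $\nu$ smallest after each step. Both statements are trivial if $\nu=D$.

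Lemma \ref{lem:update} now shows that a step which is not bad increases $A_\nu$ by at least $\rho_j(U)/\nu$. A bad step does not decrease $A_\nu$, and $\rho_j(U)/\nu\le1$. By \eqref{eq:round}, $A_\nu$ grows by at least $\theta\omega-T-y$. At the start of the round $F\le A_\nu-\omega\nu$, with equality at the end, so the claim follows.

{\em Conclusion.}
Suppose that there are at most $\varepsilon m/2$ bad steps in total. We have $\omega D\le\varepsilon m/4$. Using \eqref{eq:theta} and \eqref{eq:c1}, after the last round we get
$$
\gamma_1\ge F\ge-\omega D+\theta m-NT-\varepsilon m/2\ge\kappa .
$$
Then every nonzero solution has order at least $D\kappa$, and the pattern is not realized.

Thus a given connected pattern is realized with probability at most $2^m\eta^{\varepsilon m/2}$. By \eqref{eq:c2}, this is at most $2^{-(2L+2)n}$. There are at most $L2^{(L+1)n}\le2^{(2L+1)n}$ patterns, and Lemma \ref{lem:conn} completes the proof.\hfill\IEEEQED

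\subsection{Proof of Theorem \ref{thm:main}}
Take $g$ from Proposition \ref{prop:exist}, and let $Z$ be the set of all its split values. Then $M/m\ge C/(2\,r!)$. Consider the random code on $Z$, with $C$ sufficiently large.

Property (1) always holds, by Proposition \ref{prop:opt}. Properties (2) and (4) each fail with probability at most $2^{-n}$, by Corollary \ref{cor:all} and Theorem \ref{thm:list}. By Theorem \ref{thm:erasure}, the expected $\mu$-measure of the sets from which the code does not recover is at most $6r^3m/M\le\varepsilon/2$. By Markov's inequality, (3) fails with probability at most $1/2$. Hence all four properties hold with positive probability.\hfill\IEEEQED

\section{Conclusions}
For fixed locality, optimal distance over a field of linear size is compatible with nearly maximal recoverability and with nearly optimal list decoding. For erasures, the behavior of the code is governed by a property of $g$ that the minimum distance does not detect.

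We leave open the problem of choosing the blocks explicitly. We also do not know whether Theorem \ref{thm:main}(2) holds with surplus $o(n)$ and $q=O(n)$. Finally, Proposition \ref{prop:noMR} says nothing about MR codes outside this family.

\appendix[Proof of Proposition \ref{prop:exist}]
The function $g$ has a simple pole at $x=1$, so it satisfies \eqref{eq:g}. We first compute the Galois group over $\overline{\ff}_q(z)$. The orbits of a decomposition group on the roots have sizes equal to the multiplicities in the corresponding fiber of $g$.

The fiber above $\infty$ has multiplicities $r,1$. So the stabilizer of one root is transitive on the others, and the group is $2$-transitive. The fiber above $0$ has multiplicities $2,1,\dots,1$, so the group contains a transposition. Therefore it is the symmetric group, of order $\Gamma=(r+1)!$. It follows that $G$ is the symmetric group as well, and that $\ff_q$ is the full constant field of $\Omega$. By Lemma \ref{lem:sym}, $g$ is uniform.

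Over $\overline{\ff}_q$, the function field is generated by $z$ and a general linear combination of the $\xi_l$ with constant coefficients. Both functions have degree at most $\Gamma$. By Riemann's inequality, the genus is at most $(\Gamma-1)^2$. By the Hasse--Weil bound, $\Omega$ then has at least $q-2\Gamma^2\sqrt q$ rational places. See \cite{Sti} for both facts.

At most $\Gamma$ places lie above each value of $z$. Discard the value $\infty$ and the values $z_0$ for which $u-z_0v$ has a repeated root. Such a root is a zero of $u'v-uv'$, so at most $r+2$ values are discarded. At each remaining rational place, the $\xi_l$ take distinct values in $\ff_q$, so the place lies above a split value. Since $q\ge64\Gamma^4$, the number of split values is at least
$$
\frac{q-2\Gamma^2\sqrt q}{\Gamma}-(r+2)\ge\frac q{2\Gamma}.
$$
\hfill\IEEEQED

\end{document}
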